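\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theor}{\hspace{1cm}{\sc Theorem}}[section]
\newtheorem{lemma}[theor]{\hspace{1cm}{\sc Lemma}}
\newtheorem{sledst}[theor]{\hspace{1cm}{\sc Corollary}}
\theoremstyle{definition}
\newtheorem{defin}[theor]{\hspace{1cm}{\sc Definition}}
\newtheorem{exa}[theor]{\hspace{1cm}{\sc Example}}
\newtheorem{rem}[theor]{\hspace{1cm}{\sc Remark}}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Disc}{Disc}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\K{\mathbb K}
\def\CC{(\mathbb C^*)}

\begin{document}
\title{On a Discriminant Count of the Singular Points of a Plane Projection of a Complete Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
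\maketitle

\begin{abstract}
We give a short proof of Voorhaar's formula for the sum of the $\delta$-invariants of a plane projection of a generic complete intersection curve with a given support. The formula is obtained by counting the roots of one univariate discriminant in two ways.
\end{abstract}

\tableofcontents

\section{Introduction}

The double points of a generic plane projection of a smooth projective curve are counted by the genus formula. For a curve in an algebraic torus defined by generic Laurent polynomials with a given support, the natural projections are the coordinate ones, and these are not generic. However the coefficients are chosen, several ends of the curve may project to branches that are tangent at infinity. The count has to be corrected for such tangencies.

The Newton polygon of the projected curve is a fiber polygon, by a theorem of A.~Esterov and A.~Khovanskii \cite{EK}. Tangencies of the above kind were studied in \cite{E} under the name of forking-path singularities. A.~Voorhaar \cite{V} showed that, after passing to a covering, the projected curve has no other singularities at infinity, and deduced the following result.

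\begin{theor}[\cite{V}]\label{nodal}
Let $\Delta\subset\R^n\oplus\R^2$ be a lattice polytope of full dimension, and let $A$ be the set of its lattice points. Consider the curve cut out in $\CC^n\times\CC^2$ by $n+1$ generic polynomials supported at $A$. Suppose that its projection to $\CC^2$ is generically one-to-one, so that the image is reduced, and that the closure of the image is nodal. Then the number of nodes is the right-hand side of \eqref{formula}.
\end{theor}

The main theorem of \cite{V} is more general: it allows sparse supports and arbitrary singularities, counted with their $\delta$-invariants. We state it as Theorem \ref{main} and prove it in this generality.

The method of \cite{V} was developed further by Esterov, Statnik and Voorhaar \cite{ESV}. By an Euler characteristic count, they express the sum of the $\delta$-invariants of any reduced curve in $\CC^2$ through the orders of contact of its Puiseux roots, which form its {\it ultratropicalization}. They also compute these orders for projections of curves whose equations have different supports. The same approach is applied to projections of surfaces in \cite{EVY}.

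\begin{exa}
The correction at infinity is visible for the support
$$A=\{(0,0,0),(1,0,0),(3,0,0),(0,1,0),(0,0,1)\},$$
which is considered in \cite[Section 5]{V}. The curve is given by $y=\alpha_0+\alpha_1x+\alpha_3x^3$ and $t=\beta_0+\beta_1x+\beta_3x^3$. Hence $y=(\alpha_3/\beta_3)t+\mu x+\nu$ with $\mu\ne0$. At $t=\infty$ the function $y$ has three expansions, which start with the same multiple of $t$ and first differ at $t^{1/3}$. Each of the six ordered pairs of expansions thus has order of contact $2/3$. The total, $4$, is the last term of \eqref{formula}, which reads $\mathcal D=(9-6+1-4)/2=0$. Indeed, the image is smooth, since $x$ is an affine function of $y$ and $t$ on the curve.
\end{exa}

\noindent{\bf Methodology and structure of the paper.}
We regard the curve as a system of equations with a parameter $t$, and consider the discriminant of the values of $y$ at its solutions. The roots of this discriminant in $\C^*$ come from the singular points of the image and from the ramification points of $t$. Their number is also determined by the orders of the discriminant at $0$ and $\infty$, which we find by the implicit function theorem.

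The division into a local and a global step is that of \cite{V} and \cite{ESV}. The values of the orders of contact are due to \cite{V}, as are the ideas of rescaling the variables by roots of unity and of varying a single coefficient. Our identity \eqref{global} is a case of the formula from \cite{ESV} mentioned above. Relating $\delta$-invariants to a discriminant is classical (see e.g.\ \cite{SW}), and so is solving a sparse system in Puiseux series facet by facet \cite{B,HS}.

What we contribute is a shorter proof of both steps, which uses no result of \cite{V} or \cite{ESV}. In \cite{V}, an order of contact is found from a lower bound, a transversality argument and semicontinuity. Here it is read off one linear equation, \eqref{linear}. The discriminant replaces the compactification of the image, the nested boxes construction and the Milnor fibers. No covering is needed. The projection is birational because the discriminant is nonzero, so the theory of resultantal sets is not needed either.

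Section \ref{prelim} lists the classical facts that we use. Section \ref{result} states the theorem, and Section \ref{proofsec} proves it. Section \ref{discussion} comments on the genericity conditions.

\section{Preliminaries}\label{prelim}

\subsection{Generic Systems of Laurent Polynomials}

For a finite set $B\subset\Z^k$, let $\C^B$ be the space of Laurent polynomials supported at $B$. {\it Generic} means outside a proper algebraic subset. The volume $\vol$ of a lattice polytope is measured in its affine hull, so that a unimodular simplex has volume $1$. In particular, $\area$ is twice the Euclidean area.

\begin{theor}[Kouchnirenko \cite{Ko}, see also \cite{B}]\label{kouch}
If $\conv B\subset\R^k$ has dimension $k$, then $k$ generic polynomials from $\C^B$ have exactly $\vol(\conv B)$ common roots in $\CC^k$. Their Jacobi matrix is invertible at each of these roots.
\end{theor}

A {\it puncture} of a smooth affine curve is a point of its smooth compact model that does not lie on the curve. For a facet $\Gamma$ of a lattice polytope, let $\gamma_\Gamma$ be the primitive integer covector whose minimum over the polytope is attained at $\Gamma$.

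\begin{theor}[Khovanskii \cite{K1,K2}]\label{khov}
Let $A\subset\Z^{n+2}$ be a finite set such that $\Delta=\conv A$ has dimension $n+2$. Then $n+1$ generic polynomials from $\C^A$ define a smooth irreducible curve in $\CC^{n+2}$ of Euler characteristic $-(n+1)\vol(\Delta)$. Its punctures are distributed among the facets of $\Delta$. A facet $\Gamma$ receives $\vol(\Gamma)$ punctures, and at each of them the monomial with exponent $a\in\Z^{n+2}$ has order $\gamma_\Gamma(a)$.
\end{theor}

The statement on punctures is the usual description of the closure of the curve in a smooth toric compactification compatible with $\Delta$. The closure meets only those boundary orbits that correspond to facets, it meets them transversally, and the intersection points are counted by Theorem \ref{kouch}.

\subsection{Puiseux Series and Discriminants}\label{puiseux}

Put $R=\C[t,t^{-1}]$. Let $\K=\bigcup_m\C((t^{1/m}))$ be the algebraically closed field of Puiseux series, with the valuation $\val t=1$. We write $\val'$ for the valuation on Puiseux series in $t^{-1}$, so that $\val' t=-1$. The number of roots in $\C^*$ of a nonzero $\varphi\in R$, counted with multiplicities, is
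\begin{equation}\label{Z}
Z(\varphi)=\dim_\C R/(\varphi)=-\val\varphi-\val'\varphi .
\end{equation}

\begin{defin}
The {\it order of contact} of $\alpha,\beta\in\K^*$ is
$$\ct(\alpha,\beta)=\val(\alpha-\beta)-\min(\val\alpha,\val\beta).$$
It vanishes unless $\alpha$ and $\beta$ have the same leading term, and it is finite unless $\alpha=\beta$. We define $\ct'$ in the same way from $\val'$.
\end{defin}

We use two textbook facts.

{\it Newton's rule} \cite[Ch.~II, (6.3)]{N}. Let $g=\prod_{j=1}^d(Y-y_j)\in R[Y]$, where the $y_j\in\K^*$ have valuations $v_1\leqslant\dots\leqslant v_d$. Plot the exponent of $Y$ along the first axis and that of $t$ along the second. Then the lower boundary of the Newton polygon of $g$ is the broken line through the points $(d-j,\,v_1+\dots+v_j)$, $0\leqslant j\leqslant d$.

{\it Dedekind's theorem} \cite[Ch.~III, (2.6) and (2.9)]{N}. Let $N$ be a smooth irreducible curve and $t\colon N\to\C^*$ a finite map of degree $d$. The coordinate ring $\mathcal O(N)$ is a free $R$-module, with a basis $b_1,\dots,b_d$, say. Let $\sigma_1,\dots,\sigma_d$ be the embeddings of the function field $\C(N)$ into $\K$ over $\C(t)$. Then $\Disc_N=\det(\sigma_j(b_k))^2$ belongs to $R$, and its order at $t_0\in\C^*$ is $d-|t^{-1}(t_0)|$. Summing over $t_0$ and using $\chi(\C^*)=0$, we get
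\begin{equation}\label{dedekind}
Z(\Disc_N)=-\chi(N).
\end{equation}

\subsection{Fiber Polygons}\label{fiber}

Let $\rho\colon\R^n\oplus\R^2\to\R^n$ be the projection. For a polytope $\Delta\subset\R^n\oplus\R^2$ and a point $q\in\rho(\Delta)$, let $\Delta_q\subset\R^2$ be the fiber of $\Delta$ over $q$. The {\it fiber polygon} of $\Delta$ is the Minkowski integral
$$P=(n+1)!\int_{\rho(\Delta)}\Delta_q\,dq$$
with respect to the Lebesgue measure. It is a convex polygon, and its face in any given direction is $(n+1)!$ times the integral of the faces of the $\Delta_q$ in that direction \cite[Section 1]{BS}.

\section{The Main Result}\label{result}

\subsection{Dramatis Person\ae}
\begin{itemize}
\item[--] $(x,y,t)=(x_1,\dots,x_n,y,t)$, the coordinates on $\CC^{n+2}$, where $n\geqslant1$;
\item[--] $\pi\colon(x,y,t)\mapsto(y,t)$, the projection to $\CC^2$;
\item[--] $A\subset\Z^{n+2}$, a finite set whose convex hull $\Delta$ has dimension $n+2$;
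\item[--] $P$, the fiber polygon of $\Delta$;
\item[--] $f=(f_1,\dots,f_{n+1})$, a tuple of polynomials from $\C^A$;
\item[--] $c_a\in\C^{n+1}$, the vector of their coefficients at $a\in A$;
\item[--] $\tilde{\mathcal C}=\{f=0\}\subset\CC^{n+2}$, and $\mathcal C$, the closure of $\pi(\tilde{\mathcal C})$ in $\CC^2$;
\item[--] $\mathcal D$, the sum of the $\delta$-invariants of the singular points of $\mathcal C$.
\end{itemize}
Recall that the $\delta$-invariant of a point is the codimension of its local ring in the normalization of that ring. For a node it equals $1$.

\subsection{Statement of the Main Result}

For a nonempty $B\subset\Z^{n+2}$, let $\ind_v(B)$ be the index in $\Z^n$ of the lattice generated by the vectors $\rho(a-b)$ with $a,b\in B$.

Let $\mathcal F$ be the set of facets of $\Delta$. A facet $\Gamma$ is {\it horizontal} if $\rho(\Gamma)$ lies in the boundary of $\rho(\Delta)$ or, equivalently, if the last two coordinates of $\gamma_\Gamma$ vanish. The horizontal facets form a set $\mathcal H\subset\mathcal F$.

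For $\Gamma\in\mathcal F\setminus\mathcal H$, $a\in A$ and $r\geqslant1$, put
$$h_\Gamma(a)=\gamma_\Gamma(a)-\min_A\gamma_\Gamma,\qquad B_r^\Gamma=\{a\in A\mid h_\Gamma(a)<r\},\qquad i_r^\Gamma=\ind_v(B_r^\Gamma).$$
These indices are finite, because $\rho(\Gamma)$ has dimension $n$. For large $r$ they equal $\ind_v(A)$.

\begin{theor}[\cite{V}]\label{main}
Suppose that $\ind_v(A)=1$. For generic $f$, the map $\pi\colon\tilde{\mathcal C}\to\mathcal C$ is birational, $\mathcal C$ is a curve with finitely many singular points, its Newton polygon is a translate of $P$, and
\begin{equation}\label{formula}
\mathcal D=\frac12\Bigg(\area(P)-(n+1)\vol(\Delta)+\sum_{\Gamma\in\mathcal H}\vol(\Gamma)-\sum_{\Gamma\in\mathcal F\setminus\mathcal H}\vol(\Gamma)\sum_{r=1}^\infty(i_r^\Gamma-1)\Bigg).
\end{equation}
\end{theor}

\begin{rem}
Theorem \ref{nodal} is a special case. Indeed, the elements $\zeta\in\CC^n$ for which $\zeta^{\rho(a)}$ does not depend on $a\in A$ form a group of order $\ind_v(A)$. This group acts freely on $\tilde{\mathcal C}$ and preserves $\pi$. So the projection can be generically one-to-one only if $\ind_v(A)=1$.
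\end{rem}

\section{Proof of the Main Result}\label{proofsec}

In Subsections \ref{s1} and \ref{s2} we solve the system $f=0$ in Puiseux series and compare the solutions. In Subsection \ref{s3} we write down the equation of $\mathcal C$, and in Subsection \ref{s4} we count the roots of its discriminant. The tuple $f$ is generic throughout.

\subsection{Puiseux Expansions of the Curve $\tilde{\mathcal C}$}\label{s1}

An invertible monomial change of the variables $(y,t)$ affects no term of \eqref{formula}. Choose the last basis vector of $\Z^2$ outside the kernels of the finitely many nonzero covectors $\gamma_\Gamma|_{\Z^2}$. We may then assume that the last coordinate $m_\Gamma$ of $\gamma_\Gamma$ is nonzero for every non-horizontal facet $\Gamma$. Call $\Gamma$ {\it lower} if $m_\Gamma>0$ and {\it upper} if $m_\Gamma<0$. The change $t\mapsto t^{-1}$ interchanges the two kinds, so everything proved below for $t=0$ and lower facets also holds for $t=\infty$ and upper facets.

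Let $N$ be the smooth curve obtained from $\tilde{\mathcal C}$ by filling in the punctures of the horizontal facets. By Theorem \ref{khov}, the functions $y$ and $t$ are regular and invertible on $N$, and $t$ has a zero or a pole at each remaining puncture. Hence $t\colon N\to\C^*$ is finite. Its degree $d$ is its number of zeros, and we have
\begin{equation}\label{chiN}
d=\sum_{\Gamma\text{ lower}}m_\Gamma\vol(\Gamma),\qquad \chi(N)=-(n+1)\vol(\Delta)+\sum_{\Gamma\in\mathcal H}\vol(\Gamma).
\end{equation}

Put $z=(x,y)$, and let a bar denote the deletion of the last coordinate of a vector or covector. For a lower facet $\Gamma$, substitute $t=s^{m_\Gamma}$ and $z=s^{\bar\gamma_\Gamma}u$, where the product is taken coordinatewise. After division by a power of $s$, the system $f=0$ becomes
$$F^\Gamma(u,s)=\sum_{a\in A}c_a\,u^{\bar a}s^{h_\Gamma(a)}=0 .$$
Let $S_\Gamma\subset\CC^{n+1}$ be the set of roots of $F^\Gamma(u,0)$.

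\begin{lemma}\label{roots}
We have $|S_\Gamma|=\vol(\bar\Gamma)=m_\Gamma\vol(\Gamma)$. Each $p\in S_\Gamma$ extends to a unique solution $u_p(s)\in\C[[s]]^{n+1}$ of $F^\Gamma=0$ with $u_p(0)=p$. As $\Gamma$ runs over the lower facets and $p$ over $S_\Gamma$, the series
$$z_{\Gamma,p}=s^{\bar\gamma_\Gamma}u_p(s),\qquad s=t^{1/m_\Gamma},$$
are the images of $z$ under the $d$ embeddings $\C(N)\to\K$ over $\C(t)$, each taken once.
\end{lemma}

\begin{proof}
The map $a\mapsto\bar a$ identifies the lattice $\ker\gamma_\Gamma$ with the kernel of $\bar\gamma_\Gamma\colon\Z^{n+1}\to\Z/m_\Gamma\Z$. This kernel has index $m_\Gamma$, since $\gamma_\Gamma$ is primitive. Thus $F^\Gamma(u,0)$ is a generic system whose Newton polytope $\bar\Gamma$ has volume $m_\Gamma\vol(\Gamma)$. Theorem \ref{kouch} and the implicit function theorem give the first two statements.

Each $z_{\Gamma,p}$ solves $f(z,t)=0$, so it defines an embedding. The valuations of its coordinates determine $\Gamma$, and their leading coefficients determine $p$. Hence these embeddings are distinct, and by \eqref{chiN} there are $d$ of them.
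\end{proof}

Let $y_{\Gamma,p}$ be the last coordinate of $z_{\Gamma,p}$. When the labels do not matter, we write these series as $y_1,\dots,y_d$. The corresponding series at $t=\infty$ are $y'_1,\dots,y'_d$.

\subsection{Orders of Contact Between the Expansions}\label{s2}

For a lower facet $\Gamma$, consider the groups
$$G_r^\Gamma=\{\zeta\in\CC^n\mid \zeta^{\rho(a)}\text{ is the same for all }a\in B_r^\Gamma\}.$$
They decrease with $r$ and have orders $i_r^\Gamma$, so they are eventually trivial. We let $\CC^n$ act on $\CC^{n+1}$ by multiplying the first $n$ coordinates. The group $G_1^\Gamma$ then acts freely on $S_\Gamma$.

\begin{lemma}\label{leading}
If $y_{\Gamma,p}$ and $y_{\Gamma',p'}$ have the same leading term, then $\Gamma'=\Gamma$ and $p'\in G_1^\Gamma p$.
\end{lemma}

\begin{proof}
Fix $\Gamma$ and $\Gamma'$. Let $W$ be the set of pairs of points $p,p'\in\CC^{n+1}$ that have the same last coordinate and violate the conclusion. Then $\dim W\leqslant 2n+1$. For $(p,p')\in W$, the linear forms
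$$\sum_{a\in A\cap\Gamma}\xi_a\,p^{\bar a}\qquad\text{and}\qquad\sum_{a\in A\cap\Gamma'}\xi_a\,(p')^{\bar a}$$
in $\xi\in\C^A$ are not proportional. Indeed, if $\Gamma\ne\Gamma'$, they involve different sets of variables. If $\Gamma=\Gamma'$ and $p'=\zeta p$, then proportionality means that $\zeta\in G_1^\Gamma$.

So the requirements $p\in S_\Gamma$ and $p'\in S_{\Gamma'}$ impose $2n+2$ independent linear conditions on $f$. As $2n+2>\dim W$, a generic $f$ satisfies them for no pair in $W$.
\end{proof}

\begin{lemma}\label{contact}
Let $p\in S_\Gamma$ and $1\ne\zeta\in G_1^\Gamma$, and let $\kappa=\kappa(\zeta)$ be the largest $r$ such that $\zeta\in G_r^\Gamma$. Then $\ct(y_{\Gamma,p},\,y_{\Gamma,\zeta p})=\kappa/m_\Gamma$.
\end{lemma}

\begin{proof}
We write $F=F^\Gamma$ and $h=h_\Gamma$. By the choice of $\kappa$, the number $\zeta^{\rho(a)}$ takes one value $\lambda$ for all $a\in A$ with $h(a)<\kappa$, while $\zeta^{\rho(b)}\ne\lambda$ for some $b\in A$ with $h(b)=\kappa$. Therefore
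$$\lambda^{-1}F(\zeta u,s)=F(u,s)+s^\kappa H(u)+O(s^{\kappa+1}),\qquad H(u)=\sum_{h(a)=\kappa}\big(\lambda^{-1}\zeta^{\rho(a)}-1\big)c_a\,u^{\bar a}.$$
Put $w=\zeta^{-1}u_{\zeta p}-u_p$, so that $w(0)=0$, and substitute $u=u_p+w$. The left-hand side vanishes. Since $F(u_p,s)=0$, Taylor's formula gives
\begin{equation}\label{linear}
0=\big(J+O(s)\big)\,w+s^\kappa H(p)+O(s^{\kappa+1}),
\end{equation}
where $J$ is the invertible Jacobi matrix of $F(u,0)$ at $p$. Hence
$$w=-s^\kappa J^{-1}H(p)+O(s^{\kappa+1}).$$
As $\zeta$ does not move the last coordinate, the required order of contact is the valuation of the last coordinate of $w$. Since $\val s=1/m_\Gamma$, it remains to show that the last coordinate of $J^{-1}H(p)$ is nonzero.

Fix generic coefficients $c_a$ for $a\in A\cap\Gamma$. This fixes the finitely many points $p$ and matrices $J$. The vector $J^{-1}H(p)$ is then a linear function of the other coefficients. This function is onto $\C^{n+1}$, because $c_b$ enters it with the invertible factor $(\lambda^{-1}\zeta^{\rho(b)}-1)p^{\bar b}J^{-1}$. So the last coordinate vanishes only on a hyperplane, one for each pair $(p,\zeta)$. The set of exceptional $f$ is constructible, and we have just shown that it has positive codimension.
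\end{proof}

\begin{sledst}\label{total}
The series $y_1,\dots,y_d$ are pairwise distinct. Moreover, summing over ordered pairs, we have
$$E:=\sum_{j\ne k}\ct(y_j,y_k)+\sum_{j\ne k}\ct'(y'_j,y'_k)=\sum_{\Gamma\in\mathcal F\setminus\mathcal H}\vol(\Gamma)\sum_{r=1}^\infty(i_r^\Gamma-1).$$
\end{sledst}

\begin{proof}
By Lemmas \ref{leading} and \ref{contact}, all the orders of contact are finite, and a lower facet $\Gamma$ contributes to the first sum the amount
$$|S_\Gamma|\sum_{1\ne\zeta\in G_1^\Gamma}\frac{\kappa(\zeta)}{m_\Gamma}=\vol(\Gamma)\sum_{r=1}^\infty\big(|G_r^\Gamma|-1\big).$$
Here we used that $\kappa(\zeta)$ is the number of groups $G_r^\Gamma$ containing $\zeta$. The upper facets give the second sum in the same way.
\end{proof}

\subsection{The Equation of the Curve $\mathcal C$}\label{s3}

Let $g\in R[Y]$ be the characteristic polynomial of multiplication by $y$ in the free $R$-module $\mathcal O(N)$. Its roots at $t=0$ are the $y_j$, and its roots at $t=\infty$ are the $y'_j$. Its constant term $g(0)$ is, up to sign, the norm of an invertible function, and hence a monomial.

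The $y_j$ are distinct, so $y$ generates $\C(N)$ over $\C(t)$ and $g$ is its minimal polynomial. Thus $\pi\colon\tilde{\mathcal C}\to\mathcal C$ is birational and $g$ is a reduced equation of $\mathcal C$. In particular, $\mathcal C$ has finitely many singular points. The ring $R[y]$ contains $y^{-1}$, because $g(0)$ is invertible, so it is the coordinate ring of $\mathcal C$. Its normalization is $\mathcal O(N)$. Therefore
\begin{equation}\label{delta}
\mathcal D=\dim_\C\big(\mathcal O(N)/R[y]\big).
\end{equation}

Put $v_j=\val y_j$ and $v'_j=\val' y'_j$. The next lemma is a case of the theorem of \cite{EK}. We include a proof, as it follows quickly from Lemma \ref{roots}.

\begin{lemma}\label{polygon}
The Newton polygon of $g$ is a translate of $P$.
\end{lemma}

\begin{proof}
By the {\it width} of a segment we mean the length of its projection to the first axis. By Newton's rule and Lemma \ref{roots}, the face of the Newton polygon with inner normal $(v,1)$ has width
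$$|\{j\mid v_j=v\}|=\sum_\Gamma\vol(\bar\Gamma),$$
where $\Gamma$ runs over the facets for which $\gamma_\Gamma|_{\R^2}$ is a positive multiple of $(v,1)$.

For almost all $q$, the plane $\rho^{-1}(q)$ is transversal to all faces of $\Delta$. The edges of $\Delta_q$ then correspond bijectively to the nonempty slices $\Gamma_q$ of the non-horizontal facets, and $\Gamma_q$ has inner normal $\gamma_\Gamma|_{\R^2}$. By Subsection \ref{fiber} and Fubini's theorem, the face of $P$ with inner normal $(v,1)$ has width
$$\sum_\Gamma(n+1)!\int_{\rho(\Gamma)}\operatorname{width}(\Gamma_q)\,dq=\sum_\Gamma\vol(\bar\Gamma),$$
with the same range of summation. The normals $(v,-1)$ are treated likewise.

Neither polygon has an edge parallel to the second axis. For $P$ this is our choice of coordinates, and for $g$ it holds because the leading and constant coefficients are monomials. So the two convex polygons have the same edge vectors.
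\end{proof}

\begin{lemma}\label{arealemma}
We have $\displaystyle\area(P)=-\sum_{j\ne k}\min(v_j,v_k)-\sum_{j\ne k}\min(v'_j,v'_k)$.
\end{lemma}

\begin{proof}
Let the lower and upper boundaries of the Newton polygon of $g$ be the graphs of $\psi_-,\psi_+\colon[0,d]\to\R$. Order the $v_j$ increasingly. Newton's rule and the formula for the area of a trapezoid give
$$2\int_0^d\psi_-=\sum_{j=1}^d\big(2(d-j)+1\big)v_j=\sum_{j,k}\min(v_j,v_k).$$
Replacing $t$ by $t^{-1}$, we get $-2\int_0^d\psi_+=\sum_{j,k}\min(v'_j,v'_k)$. By Lemma \ref{polygon}, these two quantities add up to $-\area(P)$. The terms with $j=k$ add up to $\val g(0)+\val' g(0)$, which is zero because $g(0)$ is a monomial.
\end{proof}

\subsection{Counting the Roots of the Discriminant}\label{s4}

\begin{proof}[Proof of Theorem \ref{main}]
Only formula \eqref{formula} remains to be proved. Consider the discriminant of $g$, which is the nonzero Laurent polynomial
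$$\Disc_g=\prod_{j<k}(y_j-y_k)^2=\prod_{j<k}(y'_j-y'_k)^2\in R .$$
By \eqref{Z}, the definition of the order of contact and Lemma \ref{arealemma},
$$Z(\Disc_g)=-\sum_{j\ne k}\val(y_j-y_k)-\sum_{j\ne k}\val'(y'_j-y'_k)=\area(P)-E .$$

On the other hand, let $M$ be the matrix over $R$ that expresses the basis $1,y,\dots,y^{d-1}$ of $R[y]$ through a basis of $\mathcal O(N)$. Vandermonde's formula gives $\Disc_g=(\det M)^2\Disc_N$. The Smith normal form of $M$, together with \eqref{Z} and \eqref{delta}, gives $Z(\det M)=\mathcal D$. So, by \eqref{dedekind},
$$Z(\Disc_g)=2\mathcal D-\chi(N).$$

Comparing the two counts, we obtain
\begin{equation}\label{global}
2\mathcal D=\area(P)+\chi(N)-E .
\end{equation}
Substituting $\chi(N)$ from \eqref{chiN} and $E$ from Corollary \ref{total} yields \eqref{formula}.
\end{proof}

\section{Further Discussion}\label{discussion}

The proof also shows what happens for less generic coefficients. Suppose that $\tilde{\mathcal C}$ satisfies the conclusion of Theorem \ref{khov}, that the systems $F^\Gamma(u,0)$ at both ends satisfy the conclusion of Theorem \ref{kouch}, and that $\pi$ is birational on $\tilde{\mathcal C}$. Then \eqref{linear} and \eqref{global} still hold, and every order of contact is at least its generic value. So the right-hand side of \eqref{formula} is an upper bound for $\mathcal D$. The bound is attained if and only if, at both ends, the conclusion of Lemma \ref{leading} holds and all the vectors $J^{-1}H(p)$ have nonzero last coordinate.

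Lemmas \ref{leading} and \ref{contact} rely on the equations having a common support, which lets each $c_a$ range over the whole of $\C^{n+1}$. We do not treat different supports, nor do we determine the types of the individual singular points of $\mathcal C$. For curves in $\CC^3$, both questions are addressed in \cite{ESV}.

\begin{thebibliography}{ESV}

\bibitem[B]{B} D.~N.~Bernstein, {\it The number of roots of a system of equations}, Funct. Anal. Appl. 9 (1975), 183--185.

\bibitem[BS]{BS} L.~J.~Billera, B.~Sturmfels, {\it Fiber polytopes}, Ann. of Math. 135 (1992), 527--549.

\bibitem[E]{E} A.~Esterov, {\it Characteristic classes of affine varieties and Pl\"ucker formulas for affine morphisms}, J. Eur. Math. Soc. 20 (2018), 15--59; arXiv:1305.3234.

\bibitem[EK]{EK} A.~Esterov, A.~Khovanskii, {\it Elimination theory and Newton polytopes}, Funct. Anal. Other Math. 2 (2008), 45--71.

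\bibitem[ESV]{ESV} A.~Esterov, E.~Statnik, A.~Voorhaar, {\it Sparse curve singularities, singular loci of resultants, and Vandermonde matrices}, arXiv:2301.07001.

\bibitem[EVY]{EVY} A.~Esterov, L.~Vladimirov, A.~Yuran, {\it Whitney fold and cusp for algebraic surfaces, and singularities of discriminants}, arXiv:2609.17448.

\bibitem[HS]{HS} B.~Huber, B.~Sturmfels, {\it A polyhedral method for solving sparse polynomial systems}, Math. Comp. 64 (1995), 1541--1555.

\bibitem[K1]{K1} A.~G.~Khovanskii, {\it Newton polyhedra and toroidal varieties}, Funct. Anal. Appl. 11 (1977), 289--296.

\bibitem[K2]{K2} A.~G.~Khovanskii, {\it Newton polyhedra and the genus of complete intersections}, Funct. Anal. Appl. 12 (1978), 38--46.

\bibitem[Ko]{Ko} A.~G.~Kouchnirenko, {\it Poly\`edres de Newton et nombres de Milnor}, Invent. Math. 32 (1976), 1--31.

\bibitem[N]{N} J.~Neukirch, {\it Algebraic Number Theory}, Springer, 1999.

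\bibitem[SW]{SW} D.~Simon, M.~Weimann, {\it Plane curves with minimal discriminant}, arXiv:1507.01091.

\bibitem[V]{V} A.~Voorhaar, {\it On the singular locus of a plane projection of a complete intersection}, arXiv:1910.06626.

\end{thebibliography}
\end{document}
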